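\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Rigidity for the Clifford cones in the ball]
{Curvature rigidity for the Clifford cones in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perdomo's conjecture, recently proved by Nifa and by OpenAI, bounds from below the average curvature of embedded minimal hypersurfaces of the sphere. We prove its free boundary version. On an embedded free boundary minimal hypersurface of $B^{n+1}$ other than the equatorial disk, the average of $|A|^2|x|^2$ is at least $n-1$, and equality holds only for the cones over the Clifford hypersurfaces. The same is true in every geodesic ball of hyperbolic space and of the hemisphere.
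\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the second fundamental form $A$ of minimal hypersurfaces of the unit ball $B^{n+1}$ which reach $\partial B^{n+1}$ at a right angle. The cone over any closed minimal hypersurface of $\mathbb S^n$ is an example, with a possible singularity at the origin. The equator gives the equatorial disk. The products
\[
\mathbb S^p\Big(\sqrt{\tfrac p{n-1}}\Big)\times\mathbb S^q\Big(\sqrt{\tfrac q{n-1}}\Big),\qquad p+q=n-1,\quad p,q\ge1,
\]
called Clifford hypersurfaces, give the \emph{Clifford cones}. Their role in the sphere is described by a classical gap theorem \cite{S,CDK,L}:

\begin{theorem}[Simons, Chern--do Carmo--Kobayashi, Lawson]\label{simons}
Let $\Gamma$ be a closed connected minimal hypersurface of $\mathbb S^n$ with $|A_\Gamma|^2\le n-1$. Then $\Gamma$ is an equator or a Clifford hypersurface.
\end{theorem}

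Perdomo conjectured that, for embedded hypersurfaces, the gap persists on average (see \cite{P1,O}). The inequality was established in 2026 \cite{N,O}:

\begin{theorem}[Nifa, OpenAI]\label{perdomo}
If $n\ge 3$ and $\Gamma\subset\mathbb S^n$ is a closed embedded minimal hypersurface other than an equator, then
\[
\int_\Gamma|A_\Gamma|^2\ge (n-1)|\Gamma|.
\]
\end{theorem}

Ambrozio and Nunes \cite{AN} characterized the disk and the critical catenoid in $B^3$ by the condition $|A|^2|x^\perp|^2\le2$, and they asked for a free boundary counterpart of Theorem \ref{simons} in higher dimensions. Pinching conditions with topological conclusions are known in all dimensions; see \cite{CMV} and the survey \cite{C}. The quantity $|A|^2|x^\perp|^2$ vanishes on every cone, so it does not detect the Clifford cones.

A related point of view appears in Barbosa and Viana \cite{BV}. To obtain a gap above Brendle's area bound \cite{B1}, they compare a free boundary minimal submanifold with the cone over its boundary. The two have the same area, and excess integrals of $|x^\perp|^2$ measure their difference. For a minimal cone, Theorem \ref{perdomo} says that $|A|^2|x|^2$ has average at least $n-1$. We show that this bound passes from cones to all embedded free boundary minimal hypersurfaces, and that an excess integral appears on the favorable side.

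We work in the space form $M^{n+1}$ of curvature $c\in\{-1,0,1\}$, with $n\ge2$. Accordingly, $\sn r$ stands for $\sinh r$, $r$ or $\sin r$, and $\cs=\sn'$. Let $B_R$ be the closed ball of center $o$ and radius $R$, with $R\le\pi/2$ if $c=1$. We write $r=d(o,\cdot)$ and $\kappa=\cs R/\sn R\ge0$.

By an \emph{embedded free boundary minimal hypersurface} we mean a compact set $\Sigma\subset B_R$ of finite $n$-area which, except possibly at $o$, is a smooth embedded minimal hypersurface meeting $\partial B_R$ orthogonally along $\partial\Sigma=\Sigma\cap\partial B_R\neq\emptyset$. If $o$ is a singular point, we also require:
\begin{equation}\label{vertex}
\text{no open ball disjoint from $\Sigma$ has $o$ on its boundary.}
\end{equation}
The geodesic cone over a non-equatorial closed embedded minimal hypersurface of $\mathbb S^n$ satisfies \eqref{vertex}, because its link lies in no closed hemisphere. We set $\sigma=|\partial_r^\perp|$, which equals $|x^\perp|/|x|$ in the Euclidean ball. Our main result is the following.

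\begin{theorem}\label{main}
Let $\Sigma^n\subset B_R$ be an embedded free boundary minimal hypersurface which is not an equatorial disk. Then
\begin{equation}\label{main inequality}
\int_\Sigma|A|^2\sn^2r\ \ge\ (n-1)|\Sigma|+\int_\Sigma\sigma^2 .
\end{equation}
Moreover, $\int_\Sigma|A|^2\sn^2r=(n-1)|\Sigma|$ if, and only if, $\Sigma$ is a Clifford cone with vertex $o$.
\end{theorem}

Applied to cones, this contains Theorem \ref{perdomo}. It also gives a sharp counterpart of Theorem \ref{simons} in every dimension:

\begin{corollary}\label{pinching}
An embedded free boundary minimal hypersurface of $B^{n+1}$ with $|A|^2|x|^2\le n-1$ is an equatorial disk or a Clifford cone. The same holds in $B_R$, with $\sn r$ in place of $|x|$.
\end{corollary}

Theorem \ref{main} comes from a spectral inequality.

\begin{theorem}\label{spectral}
Let $\Sigma$ be as in Theorem \ref{main}. Then
\[
\mathcal N(u):=\int_\Sigma|\nabla u|^2+(|A|^2-nc)u^2\ -\ \kappa\int_{\partial\Sigma}u^2\ \ge\ 0
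\]
for every Lipschitz function $u$ on $\Sigma$, assumed to vanish near $o$ if $o$ is singular.
\end{theorem}

The interior part of the proof follows the closed case. We use the curvature of the largest tangent ball, whose differential inequality goes back to Andrews \cite{A}, Andrews--Langford--McCoy \cite{ALM} and Brendle \cite{B2,B3}. The idea of adding the curvatures of the two sides to get a quadratic form inequality is due to Nifa \cite{N}, as described in \cite{O}. Our comparison with an eigenfunction is a variant of the comparison with a Poisson potential in \cite{O}.

The boundary creates two difficulties. First, a tangent ball may touch $\Sigma$ at a boundary point without being tangent there, and then the interior computation fails. Continuing $\Sigma$ by the cone over $\partial\Sigma$ restores tangency, but this cone is not minimal. We therefore stop each ball before it can reach the cone, and we show that the stopping rule satisfies the same differential inequality. Second, each side obeys a boundary inequality with an error of uncontrolled sign. The two errors turn out to cancel in the sum.

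\begin{remark}
Embeddedness cannot be dropped for $n\ge4$. Indeed, closed immersed non-Clifford minimal hypersurfaces with two principal curvatures violate Theorem \ref{perdomo} \cite{P2}, so their cones violate \eqref{main inequality}. For $3\le n\le6$, the constant $n-1$ is optimal even among smooth hypersurfaces of $B^{n+1}$: the examples of Freidin--Gulian--McGrath \cite{FGM} are rescaled pieces of a complete hypersurface asymptotic to a Clifford cone, so their averages tend to $n-1$. We do not know the optimal constant among smooth hypersurfaces for the other values of $n$. Nor do we treat higher codimension, or classification under the pinching condition of \cite{AN}.
\end{remark}

Finally, in high dimensions the deficit in \eqref{main inequality} controls both the quantity of Ambrozio and Nunes and the excess:

\begin{proposition}\label{deficit}
Let $n\ge8$ and $c_n=\frac16\big(1-\frac{4n}{(n-2)^2}\big)^2$. If $\Sigma$ is a smooth embedded free boundary minimal hypersurface of $B^{n+1}$ other than an equatorial disk, then
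\[
\int_\Sigma\Big(|A|^2|x|^2-(n-1)-\sigma^2\Big)\ \ge\ c_n\int_\Sigma|A|^2|x^\perp|^2\ \ge\ c_n\frac{(n-2)^2}{4}\int_\Sigma\sigma^2 .
\]
\end{proposition}

\section{Tangent balls of free boundary minimal hypersurfaces}

\noindent We first fix a linear model. If $c=0$, then $M=\mathbb R^{n+1}$ and $o=0$. If $c=\pm1$, then $M$ is the quadric $\langle x,x\rangle=c$ in Euclidean or Minkowski space (one sheet, if $c=-1$). In all cases the chord $z=y-x$ between distinct points of $M$ satisfies $|z|^2=\langle z,z\rangle>0$. Put
\[
X=\sn r\,\partial_r,\qquad \zeta=\int_r^R\sn t\,dt .
\]
The covariant derivative of $X$ in $M$ is $\cs r$ times the identity. The function $\zeta$ is a defining function for $B_R$, and $\cs r-c\zeta=\cs R$.

Throughout this section $\Sigma$ is as in Theorem \ref{main}, and $\Sigma^*$ is its regular part, boundary included. Let $N$ be a local unit normal, with $dN=-A$, and let $w=\langle X,N\rangle$. The Codazzi equations say that $\nabla A$ is a symmetric tensor, and minimality gives the standard identities
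\begin{gather}
\Delta x=-nc\,x,\qquad \Delta N=-|A|^2N,\qquad \Delta A=(nc-|A|^2)A,\label{simons identity}\\
\nabla\zeta=-X^\top,\quad \Delta\zeta=-n\cs r,\quad \nabla w=-AX^\top,\quad \Delta w=-|A|^2w.\label{support}
\end{gather}
Along $\partial\Sigma$ the outward conormal is $\eta=X/\sn R$, and $w=0$. Differentiating $w=0$ along $\partial\Sigma$ shows that $\eta$ is a principal direction. We write $\lambda_\eta=A(\eta,\eta)$.

For $x\in\Sigma^*$ and $y\in M\setminus\{x\}$, define
\[
Z(x,y)=\frac{2\langle N(x),y-x\rangle}{|y-x|^2},\qquad k(x)=\frac{w(x)}{\zeta(x)} .
\]
Thus $Z$ is the curvature of the umbilic hypersurface that is tangent to $\Sigma$ at $x$ and passes through $y$. The function $k$ extends smoothly to $\partial\Sigma$, where it equals $\lambda_\eta$ by \eqref{support}.

Let $T$ be the linear reflection in $z^\perp$, where $z=y-x$. It maps $T_xM$ onto $T_yM$, since $Tx=y$ when $c\ne0$. Also $TN=N-Zz$.

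\begin{lemma}\label{chord}
With $Z=Z(x,y)$, we have
\begin{align}
\zeta(y)&=\zeta(x)-\langle X(x),z\rangle-\tfrac12\cs r(x)\,|z|^2,\label{taylor}\\
\langle TN,X(y)\rangle&=w(x)+Z\big(\zeta(y)-\zeta(x)\big).\label{transport}
\end{align}
\end{lemma}

\begin{proof}
If $c=0$, then $X=x$ and $\zeta=(R^2-|x|^2)/2$. Identity \eqref{taylor} is immediate. Identity \eqref{transport} follows from $2\langle N,z\rangle=Z|z|^2$ and $2\langle z,y\rangle=|z|^2+|y|^2-|x|^2$.

If $c\ne0$, then $\zeta(y)-\zeta(x)=\langle o,z\rangle$, $X=(\cs r)\,x-o$ and $\langle x,z\rangle=-|z|^2/2$. These give \eqref{taylor}. As $N\perp x$ and $TN\perp y$, we have $w(x)=-\langle N,o\rangle$ and $\langle TN,X(y)\rangle=-\langle N-Zz,o\rangle$. This is \eqref{transport}.
\end{proof}

The function at the center of the argument is
\[
\mu(x)=\max\Big\{\,k(x),\ \sup_{y\in\Sigma\setminus\{x\}}Z(x,y)\Big\}.
\]
We write $\mu_+$ for this function and $\mu_-$ for the one defined by $-N$. The sum $\rho=\mu_++\mu_-$ does not depend on the choice of normal, so it is defined on all of $\Sigma^*$.

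\begin{lemma}\label{basic}
The function $\mu$ is finite and upper semicontinuous. It is nonnegative, and no principal curvature exceeds it. Moreover, $\rho>0$, and at each $x\in\Sigma^*$ at least one of the following holds:
\begin{itemize}
\item[(a)] $\mu(x)=k(x)$;
\item[(b)] $\mu(x)=Z(x,y)$ for some $y\in\Sigma\setminus\{x\}$;
\item[(c)] $\mu(x)$ is the largest principal curvature at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $Z$ is continuous off the diagonal. Suppose that $x_j\ne y_j$ are points of $\Sigma$ converging to $x\in\Sigma^*$. Since $\Sigma$ is embedded, they lie in a single graph for large $j$. By Taylor's formula, a subsequence of $Z(x_j,y_j)$ converges to $A(v,v)$ for some unit vector $v\in T_x\Sigma$. Conversely, each value $A(v,v)$ is a limit of $Z(x,\cdot)$ along a curve in $\Sigma$.

Together with the compactness of $\Sigma$, this proves finiteness, upper semicontinuity, the bound for the principal curvatures and the three alternatives. Since $A$ is trace free, $\mu\ge0$.

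If $\rho(x)=0$, then $Z(x,\cdot)$ vanishes on $\Sigma$. So $\Sigma$ lies in a totally geodesic hypersurface. The free boundary condition then makes it an equatorial disk, which we have excluded.
\end{proof}

The next lemma is the reason for including $k$ in the definition of $\mu$.

\begin{lemma}\label{contact}
Let $x\in\Sigma^*\setminus\partial\Sigma$, and suppose that $\mu(x)=Z(x,y)>k(x)$ with $y\in\Sigma\setminus\{x\}$. Then $y\in\Sigma^*\setminus\partial\Sigma$, and $T$ maps $T_x\Sigma$ onto $T_y\Sigma$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(x)$, and consider on $M$ the function
\[
h(y')=2\langle N(x),y'-x\rangle-\mu|y'-x|^2 .
\]
It is nonpositive on $\Sigma$ and vanishes at $y$, where its gradient is $2TN\neq0$. Hence $\{h>0\}$ contains an open ball that misses $\Sigma$ and has $y$ on its boundary. By \eqref{vertex}, the point $y$ is regular.

If $y\in\partial\Sigma$, then $\partial_\eta h(y)\ge0$. But \eqref{transport} and $\zeta(y)=0$ give
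\[
\tfrac12\sn R\ \partial_\eta h(y)=w(x)-\mu\,\zeta(x)=\zeta(x)\big(k(x)-\mu\big)<0 .
\]
So $y$ is an interior maximum of $h|_\Sigma$, and $TN$ is normal to $\Sigma$ at $y$.
\end{proof}

\begin{remark}
Consider the Euclidean unit ball, and suppose that $\mu>0$. The tangent ball has center $q=x+N/\mu$ and radius $s=1/\mu$. The condition $\mu\ge k$ says that $\Pi=|q|^2-s^2\le1$. For $y\in\partial\Sigma$ and $t\ge1$, the inequality $|y-q|\ge s$ then gives
\[
|ty-q|^2-s^2\ge(t-1)(t-\Pi)\ge0 .
\]
Thus our balls avoid $\Sigma$ together with its continuation by the cone over $\partial\Sigma$, and they touch that cone only if $\mu=k$.
\end{remark}

We say that $f$ \emph{supports} a function $F$ at $x$ if $f$ is smooth near $x$ in $\Sigma$, $f\le F$ there, and $f(x)=F(x)$.

\begin{lemma}\label{interior}
Let $x\in\Sigma^*\setminus\partial\Sigma$, and let $e_1,\dots,e_n$ be an orthonormal principal basis at $x$, with principal curvatures $\lambda_i$. There are a function $f$ supporting $\mu$ at $x$ and numbers $a_1,\dots,a_n$ such that, at $x$,
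\begin{equation}\label{one side}
f_i=(\mu-\lambda_i)a_i,\qquad \Delta f+(|A|^2-nc)f\ \ge\ 2\sum_i(\mu-\lambda_i)a_i^2,
\end{equation}
where $f_i=df(e_i)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\mu(x)=k(x)$.} Take $f=k$ and $a_i=\langle X,e_i\rangle/\zeta$. Differentiating $\zeta k=w$ and using \eqref{support}, we get $k_i=(k-\lambda_i)a_i$ and
\[
\zeta\Delta k-2\langle\nabla k,X\rangle-nk\cs r=-|A|^2k\zeta .
\]
Since $\cs r-c\zeta=\cs R$, this becomes
\[
\Delta k+(|A|^2-nc)k=2\sum_i(k-\lambda_i)a_i^2+\frac{nk\cs R}{\zeta}.
\]
The last term is nonnegative, because $k(x)=\mu(x)\ge0$.

\smallskip
\emph{Case 2: $\mu(x)=Z(x,y)>k(x)$ with $y\in\Sigma\setminus\{x\}$.} By Lemma \ref{contact}, the map $\gamma=\exp_y\circ\,T\circ\exp_x^{-1}$, built from the exponential maps of $\Sigma$, is defined near $x$. The function $f(x')=Z(x',\gamma(x'))$ supports $\mu$ at $x$.

Let $a_i=2\langle z,e_i\rangle/|z|^2$, so that $Te_i=e_i-a_iz$. Along the geodesic $x'=\exp_x(te_i)$, put $z(t)=\gamma(x')-x'$. At $t=0$,
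\[
z'=-a_iz,\qquad N'=-\lambda_ie_i .
\]
We apply \eqref{simons identity} at both $x$ and $y$. Summing over the $n$ geodesics, we get $\sum z''=-ncz$ and $\sum N''=-|A|^2N$.

Now differentiate $f|z|^2=2\langle N,z\rangle$ and divide by $|z|^2$. The first derivative gives
\[
f_i-2\mu a_i=-\lambda_ia_i-\mu a_i,
\]
which is the first part of \eqref{one side}. The sum of the second derivatives gives
\[
\Delta f-4\sum_if_ia_i+2\mu\sum_ia_i^2-2nc\mu
=-|A|^2\mu+2\sum_i\lambda_ia_i^2-nc\mu .
\]
Substituting $f_i=(\mu-\lambda_i)a_i$, we obtain the second part of \eqref{one side}, with equality.

\smallskip
\emph{Case 3: $\mu(x)$ is the largest principal curvature.} Say $\mu=\lambda_1$, and let $E$ be the corresponding eigenspace. For a unit vector $v\in E$, Taylor's formula yields
\[
\mu\ge Z\big(x,\exp_x(tv)\big)=\mu+\frac t3\,(\nabla_vA)(v,v)+O(t^2)
\]
for both signs of $t$. Hence $(\nabla_vA)(v,v)=0$. By symmetry and polarization, $\nabla A$ vanishes on $E\times E\times E$. We can therefore choose $a_i$ with
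\[
(\nabla_{e_i}A)(e_1,e_1)=(\mu-\lambda_i)a_i,\qquad a_i=0\ \text{ if }e_i\in E .
\]
As $a_1=0$, there is a local unit vector field $V$ such that, at $x$,
\[
V=e_1,\qquad \nabla_{e_1}V=\sum_ia_ie_i,\qquad \nabla_{e_j}V=0\quad(j\ne1).
\]
The function $f=A(V,V)$ supports $\mu$ at $x$, and $f_i=(\mu-\lambda_i)a_i$. From $\langle V,\Delta V\rangle=-|\nabla V|^2$ we get
\[
\Delta f=(\Delta A)(e_1,e_1)+4\sum_ia_i(\nabla_{e_1}A)(e_1,e_i)+2\sum_i(\lambda_i-\mu)a_i^2 .
\]
By the Codazzi equations and \eqref{simons identity}, the right hand side equals $(nc-|A|^2)\mu+2\sum_i(\mu-\lambda_i)a_i^2$.
\end{proof}

We turn to the boundary.

\begin{lemma}\label{boundary}
At each $x\in\partial\Sigma$ there is a function $f$ supporting $\mu$ with
\[
\partial_\eta f(x)\le-\kappa\big(\mu(x)-\lambda_\eta\big).
\]
\end{lemma}

\begin{proof}
Since $k(x)=\lambda_\eta$ is a principal curvature, (b) or (c) of Lemma \ref{basic} holds at $x$.

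In case (b), keep $y$ fixed and take $f=Z(\cdot,y)$. Differentiating $f|z|^2=2\langle N,z\rangle$ in the direction $\eta$, we find
\[
\partial_\eta f=(\mu-\lambda_\eta)\,\frac{2\langle z,\eta\rangle}{|z|^2}.
\]
Because $\zeta(x)=0\le\zeta(y)$, identity \eqref{taylor} gives $2\langle z,\eta\rangle\le-\kappa|z|^2$. The claim follows from $\mu\ge\lambda_\eta$.

In case (c), let $\tau$ be a unit vector tangent to $\partial\Sigma$. The boundary $\partial\Sigma$ is umbilic in $\Sigma$, with $\nabla_\tau\eta=\kappa\tau$. We differentiate $A(\tau,\eta)=0$ along $\partial\Sigma$ and use the Codazzi equations:
\begin{equation}\label{codazzi}
(\nabla_\eta A)(\tau,\tau)=-\kappa\big(A(\tau,\tau)-\lambda_\eta\big).
\end{equation}
Summing over an orthonormal basis of $T_x\partial\Sigma$ and using $\operatorname{tr}A=0$, we also get
\begin{equation}\label{codazzi2}
(\nabla_\eta A)(\eta,\eta)=-n\kappa\lambda_\eta .
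\end{equation}
The eigenvalue $\mu$ has a unit eigenvector $v$ which is either tangent to $\partial\Sigma$ or equal to $\eta$. Extend $v$ to a unit field $V$, and take $f=A(V,V)$. Then $\partial_\eta f=(\nabla_\eta A)(v,v)$ at $x$.

If $v$ is tangent to $\partial\Sigma$, the claim is \eqref{codazzi}. If $v=\eta$, then $\lambda_\eta=\mu\ge0$, and \eqref{codazzi2} gives $\partial_\eta f\le0=-\kappa(\mu-\lambda_\eta)$.
\end{proof}

On adding the two sides, the principal curvatures drop out of both lemmas.

\begin{proposition}\label{sum}
At each $x\in\Sigma^*$ there is a positive function $f$ supporting $\rho$ such that, at $x$,
\begin{align}
\Delta\log f&\ge|\nabla\log f|^2-|A|^2+nc &&\text{if }x\notin\partial\Sigma,\label{sum interior}\\
\partial_\eta\log f&\le-\kappa &&\text{if }x\in\partial\Sigma.\label{sum boundary}
\end{align}
\end{proposition}

\begin{proof}
Let $f=f_++f_-$, where $f_\pm$ supports $\mu_\pm$ at $x$ and is given by Lemma \ref{interior} or Lemma \ref{boundary}. Then $f(x)=\rho(x)>0$. Note that reversing the normal changes the sign of $A$. At a boundary point,
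\[
\partial_\eta f\le-\kappa(\mu_+-\lambda_\eta)-\kappa(\mu_-+\lambda_\eta)=-\kappa f .
\]

At an interior point, put $\alpha_i=\mu_+-\lambda_i$ and $\beta_i=\mu_-+\lambda_i$. These numbers are nonnegative, and $\alpha_i+\beta_i=\rho$. Let $a_i$ and $b_i$ be the numbers that Lemma \ref{interior} provides for the two sides. The Cauchy--Schwarz inequality gives
\[
f_i^2=(\alpha_ia_i+\beta_ib_i)^2\le\rho\,(\alpha_ia_i^2+\beta_ib_i^2).
\]
Adding the two inequalities \eqref{one side}, we conclude that
\[
\Delta f+(|A|^2-nc)f\ge\frac{2|\nabla f|^2}{f}.
\]
This is \eqref{sum interior}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent We begin by deducing Theorem \ref{main} from Theorem \ref{spectral}. The test function is $\sn r$, which is proportional to $1/\rho$ on a Euclidean Clifford cone.

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=\sn r$. We have $|\nabla r|^2=1-\sigma^2$, $u\nabla u=\cs r\,X^\top$, and
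\[
\dv_\Sigma(\cs r\,X^\top)=n\cs^2r-c\,u^2(1-\sigma^2).
\]
Subtracting $|\nabla u|^2=(1-\sigma^2)\cs^2r$ and using $\cs^2+c\sn^2=1$, we obtain
\begin{equation}\label{laplacian}
u\Delta u=n-1+\sigma^2-nc\,u^2\qquad\text{on }\Sigma\setminus\{o\}.
\end{equation}
On $\partial\Sigma$ we have $\partial_\eta u=\kappa u$.

The Divergence Theorem applies to $u\nabla u$ even if $o$ is singular. Indeed, this field has size $O(r)$, so a cutoff at scale $\delta$ produces an error $O(|\Sigma\cap\{r\le\delta\}|)$, which tends to zero. Therefore
\begin{equation}\label{value}
\mathcal N(u)=\int_\Sigma\big(|A|^2u^2-(n-1)-\sigma^2\big),
\end{equation}
where both sides may be $+\infty$. By Theorem \ref{spectral}, $\mathcal N\big((u-\delta)_+\big)\ge0$. Letting $\delta\to0$, with monotone convergence in the term containing $|A|^2$, we get $\mathcal N(u)\ge0$. This is \eqref{main inequality}.

Suppose now that $\int_\Sigma|A|^2u^2=(n-1)|\Sigma|$. Then $\sigma\equiv0$ and $\mathcal N(u)=0$. The first fact says that $\partial_r$ is tangent to $\Sigma$. Hence $\Sigma$ is the geodesic cone over a closed embedded minimal hypersurface $\Gamma$ of the unit sphere in $T_oM$.

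Let $g$ be smooth, with compact support in the interior of $\Sigma\setminus\{o\}$. The same limiting argument gives $\mathcal N(u+tg)\ge0$ for all $t\in\mathbb R$. Since $\mathcal N(u)=0$, it follows that $\Delta u=(|A|^2-nc)u$. By \eqref{laplacian},
\[
|A_\Gamma|^2=|A|^2u^2=n-1 .
\]
For $n=2$ this is impossible, since $\Gamma$ consists of geodesics. For $n\ge3$, the hypersurface $\Gamma$ is connected by Frankel's theorem \cite{F}, and it is a Clifford hypersurface by Theorem \ref{simons}. Conversely, $|A|^2\sn^2r\equiv n-1$ on a Clifford cone.
\end{proof}

Corollary \ref{pinching} follows at once: if $\Sigma$ is not a disk, its hypothesis forces the equality case.

\begin{proof}[Proof of Theorem \ref{spectral}]
Suppose that $\mathcal N(u)<0$ for some admissible $u$. If $\Sigma$ is smooth, let $\Sigma'=\Sigma$. Otherwise, let $\Sigma'=\Sigma\cap\{r\ge\delta\}$, where $\delta$ is a regular value of $r$ so small that $u$ vanishes on $\{r\le\delta\}$. In both cases $\Sigma'\subset\Sigma^*$ is a smooth compact manifold with boundary.

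Choose $\varepsilon>0$ so that $\mathcal N(u)+\varepsilon\int_{\partial\Sigma}u^2<0$. Then the lowest eigenvalue $\Lambda$ of the problem
\begin{align*}
-\Delta\varphi+(|A|^2-nc)\varphi&=\Lambda\varphi&&\text{in }\Sigma',\\
\partial_\eta\varphi&=(\kappa-\varepsilon)\varphi&&\text{on }\partial\Sigma,\\
\varphi&=0&&\text{on }\partial\Sigma'\setminus\partial\Sigma
\end{align*}
is negative. The two boundary conditions are imposed on disjoint closed sets, so there is a smooth eigenfunction $\varphi\ge0$ that is not identically zero.

By Lemma \ref{basic}, the function $\rho\varphi$ attains a positive maximum at some point $x\in\Sigma'$. Since $\varphi(x)>0$, this point does not lie on $\partial\Sigma'\setminus\partial\Sigma$. Let $f$ be given by Proposition \ref{sum} at $x$. Then $\log f+\log\varphi$ has a local maximum at $x$.

\begin{claim}
The point $x$ is not on $\partial\Sigma$.
\end{claim}

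\noindent At a boundary maximum the outward derivative is nonnegative. On the other hand, \eqref{sum boundary} would give
\[
\partial_\eta(\log f+\log\varphi)\le-\kappa+(\kappa-\varepsilon)<0 .
\]
This proves the claim.

Hence $x$ is an interior point, and $\nabla\log f=-\nabla\log\varphi$ there. Using \eqref{sum interior} and the equation for $\varphi$, we find
\begin{align*}
0&\ge\Delta\log f+\Delta\log\varphi\\
&\ge\big(|\nabla\log f|^2-|A|^2+nc\big)+\big(|A|^2-nc-\Lambda-|\nabla\log\varphi|^2\big)=-\Lambda .
\end{align*}
This contradicts $\Lambda<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deficit}]
Here $c=0$, $R=1$, $r=|x|$ and $|w|=|x^\perp|=r\sigma$. If $0\in\Sigma$, then $w=O(r^2)$ and $\nabla w=O(r)$ near $0$, which justifies the integrations by parts below. Since $w=0$ on $\partial\Sigma$, equation \eqref{support} gives
\[
W:=\int_\Sigma|A|^2w^2=\int_\Sigma|\nabla w|^2 .
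\]
We integrate the identity
\[
\dv_\Sigma\Big(\frac{w^2}{r^2}\,x^\top\Big)=(n-2+2\sigma^2)\sigma^2+\frac{2w}{r}\langle\nabla w,\nabla r\rangle
\]
and apply the Cauchy--Schwarz inequality. The result is the Hardy inequality
\begin{equation}\label{hardy}
\frac{(n-2)^2}{4}\int_\Sigma\sigma^2\le W,
\end{equation}
which proves the second assertion.

For the first assertion we may assume that $W>0$. The Lipschitz function $g=w^2/r$ vanishes on $\partial\Sigma$ and satisfies
\[
|g|\le|w|,\qquad |\nabla g|\le2\sigma|\nabla w|+\sigma^2\sqrt{1-\sigma^2}\le2|\nabla w|+\frac\sigma2 .
\]
Hence, by \eqref{hardy} and $n\ge8$,
\[
\mathcal N(g)\le\Big(2+\frac1{n-2}\Big)^2W+W\le6W .
\]
For the associated bilinear form, \eqref{laplacian} and \eqref{hardy} give
\[
\mathcal N(r,g)=W-\int_\Sigma(n-1+\sigma^2)\sigma^2\ge\Big(1-\frac{4n}{(n-2)^2}\Big)W>0 .
\]
By Theorem \ref{spectral} the form $\mathcal N$ is nonnegative, so
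\[
\mathcal N(r)\,\mathcal N(g)\ge\mathcal N(r,g)^2 .
\]
Therefore $\mathcal N(r)\ge c_nW$. In view of \eqref{value}, this is the first assertion.
\end{proof}

\end{document}
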